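\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\def\p{\partial}
\def\dif{\mathrm{d}}
\def\div{\mathrm{div}}
\def\bp{{\boldsymbol p}}
\def\br{{\boldsymbol r}}
\def\ba{{\boldsymbol a}}
\def\bd{{\boldsymbol d}}
\def\brho{{\boldsymbol\varrho}}
\def\one{{\boldsymbol 1}}
\def\bB{\mathbf B}
\def\bC{\mathbf C}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\mE{\mathbb E}
\def\mL{\mathbb L}
\def\mP{\mathbb P}
\def\mR{\mathbb R}
\def\mS{{\mathbb S}}
\def\mX{{\mathbb X}}
\def\mY{{\mathbb Y}}
\def\mZ{{\mathbb Z}}
\def\sA{{\mathscr A}}
\def\sN{{\mathscr N}}
\def\sQ{{\mathscr Q}}
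\allowdisplaybreaks

\begin{document}

\title[Second order mean-field SDEs: a short proof]
{A short proof of well-posedness for second order fractional mean-field SDEs with singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao, R\"ockner and Zhang proved weak and strong well-posedness, smoothness, stability, decay and
global existence for kinetic McKean--Vlasov SDEs with stable noise, when the kernel and the initial
law lie in anisotropic Besov spaces. We give a short, self-contained proof of their theorem.
One contraction, in a norm which contains all derivatives, yields the estimates on the density.
The resulting drift is Lipschitz with a constant that is integrable in the sense needed for a second
order equation, so the SDE is solved path by path by Picard iteration. No Schauder theory, regularity
bootstrap, martingale problem or Zvonkin transformation is used. The proof also shows that the
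hypotheses for weak well-posedness already give strong well-posedness.

\bigskip
\noindent\textbf{Keywords}: Kinetic McKean--Vlasov SDEs, stable noise, singular kernels, analytic norms.

\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 60H10, 35Q84.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\alpha\in(1,2]$, and let $L$ be the L\'evy process in $\mR^d$ with
$\mE\,\e^{{\rm i}\eta\cdot L_t}=\e^{-t|\eta|^\alpha}$. Our subject is the mean-field equation
$\ddot X_t=(b_t*\mu_t)(X_t,\dot X_t)+\dot L_t$, that is, the system
\begin{align}\label{MV}
X_t=X_0+\int_0^tV_s\,\dif s,\qquad V_t=V_0+\int_0^tH_s(X_s,V_s)\,\dif s+L_t,\qquad H_t=b_t*\mu_t .
\end{align}
Here $\mu_t$ is the law of $Z_t=(X_t,V_t)$ and $b_t$ is an $\mR^d$-valued tempered distribution on
$\mR^{2d}$. A density $f_t$ of $\mu_t$ formally satisfies
\begin{align}\label{FPE}
\p_tf+v\cdot\nabla_xf=\Delta_v^{\alpha/2}f-\div_v((b*f)f).
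\end{align}
We give a new proof of the main theorem of Hao, R\"ockner and Zhang \cite[Theorem 1.3]{HRZ}
on \eqref{MV}.

\subsection{Background and motivation}
Equation \eqref{MV} describes a typical particle in a large Newtonian system with random forcing.
The Coulomb force leads to the Vlasov--Poisson--Fokker--Planck equation, and other singular kernels
lead to kinetic porous medium equations. The theorem of \cite{HRZ} covers these models by trading
regularity of $\mu_0$ against singularity of $b$.

Its proof has two halves. In the first, \eqref{FPE} is solved by means of weighted Schauder estimates.
Smoothness comes from product estimates and an induction, and decay from a second fixed point
argument. In the second half the drift is frozen and regarded as a general H\"older function. The
linear SDE is then treated by compactness, a backward Kolmogorov equation, Zvonkin's transformation
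and the Yamada--Watanabe theorem. We replace the first half by a single bilinear estimate and the
second by Picard iteration.

\subsection{Main results}
We keep most of the notation of \cite{HRZ}. For $\bp=(p_x,p_v)\in[1,\infty]^2$, let $\|\cdot\|_\bp$ be
the norm of $L^{p_v}_v(L^{p_x}_x)$. Put $\ba=(1+\alpha,1)$, $\one=(1,1)$ and $\bd=(d,d)$. Operations on
exponents are componentwise, and a bar denotes the conjugate exponent. The Besov spaces
$\bB^{s,r}_\bp$, $\bB^s_\bp$, $\bB^{s_0,s_1}_{\bp;x,\ba}$ and the H\"older spaces $\bC^s_\ba$, $\bC^s_x$ are
recalled in Definition \ref{Besov}. We write $\mL^q_T(E)=L^q(0,T;E)$.

Fix $q_b\in(\frac\alpha{\alpha-1},\infty]$ and $\bp_0,\brho_0,\brho_1\in[1,\infty]^2$ with
$\bp_0\le\bar\brho_0$ and $\brho_0\le\brho_1$. Set $\bp_1=\bp_0\wedge\bar\brho_1$ and
$$
\sQ=\alpha-\tfrac\alpha{q_b},\qquad \sA_i=\ba\cdot(\tfrac d{\bp_i}+\tfrac d{\brho_i}-\bd),\qquad
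\sN=\ba\cdot\tfrac d{\brho_1},\qquad \mZ_\beta=\bB^\beta_{\bp_0}\cap\bB^\beta_{\bp_1}.
$$
Since $\frac1{\bp_1}-\frac1{\bar\brho_1}=(\frac1{\bp_0}-\frac1{\bar\brho_1})^+$, we have $0\le\sA_1\le\sA_0$.
Fix also $\beta_0\in(-\sQ,0)$, $\beta_b\in\mR$ and $\gamma_b>(\sQ-1-\sA_1)^+$. Let $\Theta$ be the list
of all these parameters, including $\alpha$ and $d$, and put
$$
\Lambda=\sA_0-\beta_0-\beta_b .
$$
The data are a kernel $b=b_0+b_1$ and a probability measure $\mu_0$ such that
$$
0<\kappa_b:=\sum_{i=0,1}\|b_i\|_{L^{q_b}(\mR_+;\bB^{\beta_b}_{\brho_i})}<\infty,\qquad
m_0:=\|\mu_0\|_{\mZ_{\beta_0}}<\infty .
$$
A tilde marks the objects attached to a second pair of data, and
$$
\Delta_b=\sum_{i=0,1}\|b_i-\tilde b_i\|_{\mL^{q_b}_T(\bB^{\beta_b}_{\brho_i})},\qquad
\Delta_\mu=\|\mu_0-\tilde\mu_0\|_{\mZ_{\beta_0}}.
$$

\begin{definition}
A weak solution of \eqref{MV} on $[0,T]$ consists of a filtered probability space, a process $L$ as
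above which is L\'evy for that filtration, and an adapted c\`adl\`ag process $Z$. We require that
$Z_0\sim\mu_0$, that $Z_t$ has a smooth density $f_t$ for $t>0$, that $H\in\mL^1_T(L^\infty)$, and that
\eqref{MV} holds almost surely. The solution is strong if $Z$ is adapted to the filtration generated
by $Z_0$ and $L$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{HRZ}}]\label{Main}
There is $C_0=C_0(\Theta)>0$ such that the following holds whenever $T\ge1$ and
\begin{align}\label{small}
\kappa_b\,m_0\le C_0T^{-\gamma_b/\alpha}.
\end{align}
\begin{enumerate}[\bf(A)]
\item {\bf(Weak well-posedness)} If
\begin{align}\label{HA}
0<\Lambda<\sQ+\beta_0\wedge(-1),
\end{align}
then \eqref{MV} has a weak solution on $[0,T]$ with $H\in\mL^q_T(\bC^\beta_\ba)$ for some
$q\in(\frac\alpha{\alpha-1},\infty)$ and $\beta>0$. It is unique in law in this class.
\item {\bf(Strong well-posedness)} Let $s_0=1+\frac\alpha2$ and $s_1=\frac\alpha2-1+\beta_b$. If
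\begin{align}\label{HB}
0<\Lambda<\sQ-2+\tfrac\alpha2,\qquad
\kappa_b':=\sum_{i=0,1}\|b_i\|_{L^{q_b}(\mR_+;\bB^{s_0,s_1}_{\brho_i;x,\ba})}<\infty,
\end{align}
then for each $Z_0\sim\mu_0$, \eqref{MV} has a unique strong solution on $[0,T]$ with
$H\in\mL^q_T(\bC^\gamma_x\cap\bC^\beta_\ba)$ for some $q\in(\frac\alpha{\alpha-1},\infty)$,
$\gamma>\frac{1+\alpha/2}{1+\alpha}$ and $\beta>1-\frac\alpha2$.
\end{enumerate}
These solutions have the following properties, in which $\beta\ge0$ is arbitrary.
\begin{enumerate}[\rm(i)]
\item {\bf(Smoothness)} $\sup_{0<t\le T}t^{\beta/\alpha}\|f_t\|_{\mZ_{\beta_0+\beta}}<\infty$.
\item {\bf(Decay)} If $\sN>\sQ-1$, one may take $\gamma_b=0$ in \eqref{small}, with
$C_0=C_0(\Theta,\kappa_b)$. The solution is then global, and for every $\bp\in[1,\infty]^2$,
$$
\sup_{t\ge1}t^{\ba\cdot(\bd-d/\bp)/\alpha}\|f_t\|_{\bB^{\beta,1}_\bp}<\infty .
$$
\item {\bf(Weak stability)} For two pairs of data as in {\bf(A)},
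$$
\sup_{0<t\le T}t^{\beta/\alpha}\|f_t-\tilde f_t\|_{\mZ_{\beta_0+\beta}}
\le C(\Theta,\beta,T,\kappa_b)(\Delta_b+\Delta_\mu).
$$
\item {\bf(Strong stability)} For two pairs of data as in {\bf(B)} and the same noise,
$$
\mE\sup_{t\le T}|Z_t-\tilde Z_t|^2\le
C(\Theta,T,\kappa_b,\kappa_b')\big(\mE|Z_0-\tilde Z_0|^2+\Delta_b^2+\Delta_\mu^2\big).
$$
\item {\bf(Global existence)} Suppose that $\bp_0=\one$, or that $\div_vb\ge0$, $\bp_0=(p_0,p_0)$ and
$\brho_1=(\varrho_1,\varrho_1)$. Then {\bf(A)}, {\bf(B)} and {\rm(i)} hold for every $T$ without
\eqref{small}. So do {\rm(iii)} and {\rm(iv)} for two such pairs of data, with constants depending on
the sizes of both.
\end{enumerate}
\end{theorem}

\begin{remark}\label{const}
Three points about constants are stated here as the proofs in \cite{HRZ} give them, and not as they
are printed in \cite[Theorem 1.3]{HRZ}. The constant in (ii) depends on $\kappa_b$, as in
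\cite[Section 3.2]{HRZ}. Condition \eqref{small} is used with $T\ge1$ in {\bf(B)} too, as in
\cite[Section 4.2]{HRZ}. The constant in (iv) depends on $\kappa_b'$. Appendix \ref{AppB} shows that the
statement becomes false if any of these three provisions is removed.
\end{remark}

\begin{remark}\label{extra}
The proof gives more. Under \eqref{HA} alone the solution is strong, and pathwise uniqueness holds
among all solutions with $H\in\mL^q_T(L^\infty)$ for some $q>\frac\alpha{\alpha-1}$. Thus strong
well-posedness holds for all $\alpha\in(1,2]$, whereas \eqref{HB} forces $\alpha>\frac43$. The
restrictions $\beta_b\ne\sA_i-\beta_0$ and, in (ii), $\bp_0\ne\one$ of \cite{HRZ} are not needed.
\end{remark}

The proof rests on two observations. The first concerns smoothness. We measure $f_t$ by
$\sum_n\frac1{n!}\|(y\cdot\nabla)^nf_t\|$, where $y$ ranges over the endpoints
$(\int_0^t\omega,\omega_t)$ of $\frac1\alpha$-H\"older velocity paths $\omega$. Products are then handled by
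the Leibniz rule, and convolution with $b$ commutes with derivatives. The kinetic semigroup carries the
norm at time $s$ to the norm at time $t$ with no additional loss. So the estimate which gives existence
also gives smoothness, stability and decay.

The second concerns the SDE. The drift satisfies
$$
\|\nabla_vH_t\|_\infty+t\|\nabla_xH_t\|_\infty\lesssim\|b_t\|_*\,t^{-(1+\Lambda)/\alpha},\qquad
\|b_t\|_*:=\sum_{i=0,1}\|b_i(t)\|_{\bB^{\beta_b}_{\brho_i}},
$$
and the right side is integrable at $t=0$ because $1+\Lambda<\sQ$. The function $\|\nabla_xH_t\|_\infty$
need not be integrable. But two paths with the same initial point satisfy
$|X_t-X_t'|\le t\sup_{s\le t}|V_s-V_s'|$, and this supplies the factor $t$.

\subsection{Related works}
From \cite{HRZ} we take the statement, the spaces and the overall plan. That plan is to solve the mild
equation by a time-weighted contraction in the manner of Kato \cite{Ka84}, freeze the drift, identify
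the law in total variation, and continue the solution by $L^1$ or $L^\infty$ bounds. The estimate
\eqref{Hb} on the drift is essentially in \cite[Section 4.2]{HRZ}, where it is used only for H\"older
exponents below one. No result of \cite{HRZ} is used in our proofs.

Littlewood--Paley estimates for the kinetic semigroup, and strong solutions for general H\"older
drifts, are treated in \cite{HWZ}. For first order equations, the regularization of the drift by
convolution with the law is exploited in \cite{CJM22,CJM23,Han}. Among later works on kinetic equations,
\cite{HJMRZ} and \cite{Bah} still impose additional regularity in $x$ to obtain strong solutions. The
paper \cite{HZZ} obtains weak solutions for Brownian noise and Kato class kernels by Girsanov's theorem.
We know of no earlier proof of Theorem \ref{Main} other than that of \cite{HRZ}.

Our tools have the following precedents.
\begin{itemize}
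\item Analytic norms with a growing radius were used for the Navier--Stokes equations by Foias and
Temam \cite{FT} and by Gruji\'c and Kukavica \cite{GK}. For a Vlasov--Fokker--Planck equation with
analytic data, see \cite{BFJJ}.
\item Analytic norms that move with the free transport are used by Mouhot and Villani \cite{MV}.
Time-dependent derivatives adapted to the transport give analytic smoothing in \cite{CLX,ChLX}. The
vector fields of \cite{ChLX} correspond to paths $\omega$ that are powers of time.
\item The norm in Appendix \ref{AppA} is of Morrey type, as in \cite{CS}. That appendix also uses the
maximal function inequality familiar from \cite{CD}. It is combined with couplings in \cite{GL}.
\end{itemize}

\subsection{Structure of the paper}
Section 2 contains the linear estimates, Section 3 the contraction, and Section 4 the proof of Theorem
\ref{Main} under \eqref{HA}. The proof in \cite[Section 4.2]{HRZ} assumes \eqref{HA} throughout, so
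Sections 2--4 replace all of it. However, \eqref{HB} does not imply \eqref{HA}, and Appendix \ref{AppA}
covers the remaining indices. Appendix \ref{AppB} contains the examples for Remark \ref{const}.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\Theta$ and on the fixed indices in the
formula. From Section 4 on, $C$ may also depend on $T$ and on the norms of the data. For a measure,
$\|\cdot\|_\one$ is the total variation norm. Finally,
$$
w_{a,a'}(t)=(1\wedge t)^{-a/\alpha}(1\vee t)^{-a'/\alpha}.
$$

\section{Anisotropic Besov spaces and kinetic semigroup}

\subsection{Anisotropic Besov spaces}
For $t>0$ define the kinetic dilation, the rescaled kernel and the rescaled gradient by
$$
\sigma_t(x,v)=(t^{1+\frac1\alpha}x,t^{\frac1\alpha}v),\qquad
h_{[t]}=(\det\sigma_t)^{-1}h\circ\sigma_t^{-1},\qquad
D_t=(t^{1+\frac1\alpha}\nabla_x,t^{\frac1\alpha}\nabla_v).
$$
Thus $D_th_{[t]}=(\nabla h)_{[t]}$. Put $\|h\|_{(N)}=\sum_{n\le N}\|\nabla^nh\|_\one$, and let $\cW$ be the
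class of functions for which all these norms are finite.

Take an even smooth function $\chi(\xi,\eta)$ which equals $1$ where $|\xi|^{1/(1+\alpha)}+|\eta|\le1$ and
$0$ where this quantity exceeds $2$. Let $\cR_0$ be the Fourier multiplier $\chi$. For $j\ge1$, let
$\cR_j$ be the multiplier $\chi\circ\sigma_{2^{-j\alpha}}-\chi\circ\sigma_{2^{-(j-1)\alpha}}$. Then
\begin{align}\label{block}
\cR_ju=\varphi_{[\tau]}*u,\qquad\tau=2^{-j\alpha},
\end{align}
with one Schwartz function $\varphi$ for $j=0$ and another for all $j\ge1$. Let $\cR^x_l$, $l\ge0$, be the
usual dyadic blocks in the variable $x$.

\begin{definition}\label{Besov}
We set $\|u\|_{\bB^{s,r}_\bp}=\big\|(2^{js}\|\cR_ju\|_\bp)_{j\ge0}\big\|_{\ell^r}$,
$\bB^s_\bp=\bB^{s,\infty}_\bp$ and $\bC^s_\ba=\bB^s_\infty$. We also set
$$
\|u\|_{\bB^{s_0,s_1}_{\bp;x,\ba}}=\sup_{l,j}2^{\frac{ls_0}{1+\alpha}+js_1}\|\cR^x_l\cR_ju\|_\bp,\qquad
\|u\|_{\bC^s_x}=\sup_l2^{ls}\|\cR_l^xu\|_\infty .
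$$
\end{definition}

The inequalities of H\"older and Young hold for mixed norms, one variable at a time \cite{BP}. They give
$\bB^{0,1}_\bp\subset L^\bp\subset\bB^0_\bp$ and show that probability measures are bounded in $\bB^0_\one$.
Since $\cR_j\cR_{j'}=0$ for $|j-j'|>2$, they also give the standard bounds
\begin{align}
\|\nabla_x^m\nabla_v^n\cR_ju\|_{\bp'}&\lesssim2^{j((1+\alpha)m+n+\ba\cdot(d/\bp-d/\bp'))}\|\cR_ju\|_\bp,
&&\bp\le\bp',\label{Bern}\\
\|g*u\|_{\bB^{s+s',1}_{\bp'}}&\lesssim\|g\|_{\bB^{s',1}_\br}\|u\|_{\bB^s_\bp},
&&\one+\tfrac1{\bp'}=\tfrac1\br+\tfrac1\bp.\label{Young}
\end{align}
We also need the reverse Bernstein inequality in the form
\begin{align}\label{rev}
\|\cR_ju\|_\bp\lesssim\big(2^j(1\wedge t)^{\frac1\alpha}\big)^{-\beta}\sum_{m\le n}\|\cR_jD_t^mu\|_\bp,
\qquad0\le\beta\le n,\quad t>0 .
\end{align}
This is trivial unless $j\ge1$ and $\tau=2^{-j\alpha}<t$. In that case take a cutoff which equals $1$ on
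the support of $\hat\varphi$ and vanishes near $0$. It is a sum of monomials of degree $n$ times test
functions. Hence $\|\cR_ju\|_\bp\lesssim\|\cR_jD_\tau^nu\|_\bp\le(\tau/t)^{n/\alpha}\|\cR_jD_t^nu\|_\bp$.

\begin{lemma}\label{conv}
Let $\bp\le\bp'$, $\sA=\ba\cdot(\frac d\bp-\frac d{\bp'})$ and $s,s'\in\mR$. Let $\gamma>0$ satisfy
$\gamma\ge s'-s+\sA$. There is $N$ such that for all $h\in\cW$ and $t>0$,
$$
\|h_{[t]}*u\|_{\bB^{s',1}_{\bp'}}\lesssim w_{\gamma,\sA}(t)\|h\|_{(N)}\|u\|_{\bB^s_\bp}.
$$
\end{lemma}
\begin{proof}
Take $\br$ as in \eqref{Young} and an integer $n>\gamma$. By scaling and Sobolev's inequality,
$\|h_{[t]}\|_\br=t^{-\sA/\alpha}\|h\|_\br\lesssim t^{-\sA/\alpha}\|h\|_{(2d)}$. So \eqref{Bern} and \eqref{rev} give
$$
\|\cR_jh_{[t]}\|_\br\lesssim\|h\|_{(n+2d)}
\min\Big\{2^{j\sA},\ t^{-\frac\sA\alpha}\big(2^j(1\wedge t)^{\frac1\alpha}\big)^{-n}\Big\}.
$$
Multiply by $2^{j(\gamma-\sA)}$ and sum, using the first bound when $2^j<t^{-1/\alpha}$ and the second
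otherwise. This gives $\|h_{[t]}\|_{\bB^{\gamma-\sA,1}_\br}\lesssim w_{\gamma,\sA}(t)\|h\|_{(n+2d)}$.
Now apply \eqref{Young}.
\end{proof}

\subsection{Kinetic semigroup}
The vector $(\int_0^tL_s\dif s,L_t)$ has characteristic function $\e^{-\psi\circ\sigma_t}$, where
$$
\psi(\xi,\eta)=\int_0^1|\eta+s\xi|^\alpha\dif s\ge c\,|(\xi,\eta)|^\alpha .
$$
Let $k$ be the density of the symmetric $\alpha$-stable law on $\mR^{2d}$ with characteristic function
$\e^{-\psi/2}$. Write $\theta_t(x,v)=(x+tv,v)$ and $\Gamma_tu=u\circ\theta_{-t}$. The semigroup of
$\Delta_v^{\alpha/2}-v\cdot\nabla_x$ then factors as
$$
P_tu=k_{[t]}*S_tu,\qquad S_tu:=k_{[t]}*\Gamma_tu .
$$
We shall take the smoothing from the outer convolution. Since
$\Gamma_t\nabla_v=(\nabla_v+t\nabla_x)\Gamma_t$, we have
\begin{align}\label{div}
h_{[t]}*S_t\div_vF=t^{-1/\alpha}(\nabla_xh+\nabla_vh)_{[t]}*S_tF,
\end{align}
with a sum over components on the right. Write $\p_y=y\cdot\nabla$ for $y\in\mR^{2d}$.

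\begin{lemma}\label{kernel}
For every $N$, $\ \sup_{|y|\le2}\sum_{n\ge0}\frac1{n!}\|\p_y^nk\|_{(N)}<\infty$.
\end{lemma}
\begin{proof}
First, $k\in\cW$. For $\alpha=2$ it is a Gaussian. For $\alpha<2$, let $\psi_0$ be the part of the
L\'evy--Khintchine integral for $\psi/2$ that comes from jumps of size at most one. It is smooth, its
derivatives grow at most polynomially, and $\psi_0\ge\psi/2-C$. So $\e^{-\psi_0}$ is a Schwartz function,
and $k$ is the convolution of a Schwartz function with a probability measure.

By stability, $k$ is the $n$-fold convolution of $n^{2d/\alpha}k(n^{1/\alpha}\cdot)$. Putting one derivative
on each factor gives $\|\p_{y_1}\cdots\p_{y_n}k\|_\one\le(Cn^{1/\alpha})^n$ for $|y_i|\le2$. The series
converges because $\alpha>1$.
\end{proof}

\begin{lemma}\label{S}
For $s<0$ and $t>0$, we have $\|S_tu\|_\bp\lesssim(1\wedge t)^{s/\alpha}\|u\|_{\bB^s_\bp}$ and
$\|S_tu\|_{\bB^s_\bp}\lesssim\|u\|_{\bB^s_\bp}$.
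\end{lemma}
\begin{proof}
The map $\Gamma_{-t}$ preserves $\|\cdot\|_\bp$ and convolutions, and
$\Gamma_{-t}h_{[\tau]}=(\Gamma_{-t/\tau}h)_{[\tau]}$. Thus $\|S_tu\|_\bp=\|(\Gamma_{-1}k)_{[t]}*u\|_\bp$, and
Lemma \ref{conv} gives the first bound. For the second we need
$\|\cR_jS_tu\|_\bp\lesssim\tau^{s/\alpha}\|u\|_{\bB^s_\bp}$, where $\tau=2^{-j\alpha}$. If $t\ge\tau$, this follows
from the first bound. If $t<\tau$, then \eqref{block} gives
$\|\cR_jS_tu\|_\bp\le\|(\Gamma_{-t/\tau}\varphi)_{[\tau]}*u\|_\bp$. Lemma \ref{conv} applies again, since
$\|\Gamma_{-r}\varphi\|_{(N)}$ is bounded for $r\in[0,1]$.
\end{proof}

\subsection{Time-dependent analytic norms}
For $t\ge0$ let
$$
K_t=\Big\{\Big(\int_0^t\omega_r\dif r,\ \omega_t\Big):\ \omega:[0,t]\to\mR^d,\ \omega_0=0,\
|\omega_r-\omega_{r'}|\le|r-r'|^{1/\alpha}\Big\}.
$$
By rescaling a path, and by cutting it at time $s$, we get
\begin{align}\label{K}
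K_t=\sigma_tK_1,\qquad K_{s+t}\subset\theta_tK_s+\sigma_tK_1 .
\end{align}
The set $K_1$ is convex, symmetric and contained in $\{|y|\le2\}$. The paths $re$ and $r^{1/\alpha}e$, with
$|e|=1$, show that it spans $\mR^{2d}$. Hence it contains a ball about $0$.

For a norm $\|\cdot\|_E$ define
$$
\|u\|_{E,t}=\sup_{y\in K_t}\sum_{n\ge0}\frac1{n!}\|\p_y^nu\|_E .
$$
Then $\|u\|_{E,0}=\|u\|_E$. Each derivative of order $n$ is a linear combination of operators $\p_y^n$, so
\begin{align}\label{deriv}
\|D_t^nu\|_E\le C_n\|u\|_{E,t},\qquad t>0 .
\end{align}

Let $\mX_\beta=\bB^{\beta-\beta_b,1}_{\bar\brho_0}\cap\bB^{\beta-\beta_b,1}_{\bar\brho_1}$. We use three norms,
each with a rate. The parameter $\eps\in[0,1]$ keeps track of the mass, and no implicit constant in
Sections 2 and 3 depends on it.
\begin{align*}
\|u\|_\mX&=\|u\|_{\mX_0},&W_\mX&=w_{\Lambda,\sA_1}\wedge(\eps^{-1}w_{\Lambda,\sN}),\\
\|u\|_\mY&=\|u\|_{\bp_0}+\|u\|_{\bp_1}+\eps\|u\|_\one,&W_\mY&=w_{-\beta_0,0},\\
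\|u\|_\mZ&=\|u\|_{\mZ_{\beta_0}}+\eps\|u\|_{\bB^{\beta_0}_\one},&W_\mZ&=1.
\end{align*}
A divergence will cost the factor $G=w_{(1+\beta_0)^+,1}$.

\begin{lemma}\label{lin}
Let $\Lambda>0$ and $E\in\{\mX,\mY,\mZ\}$. For $s\ge0$ and $t>0$,
$$
\|P_tu\|_{E,s+t}\lesssim W_E(t)\|u\|_{\mZ,s},\qquad
\|P_t\div_vF\|_{E,s+t}\lesssim W_E(t)G(t)\|F\|_{\mY,s}.
$$
\end{lemma}
\begin{proof}
({\it Step 1}) We show that for some $N$ and all $h\in\cW$,
\begin{align}
\|h_{[t]}*S_tu\|_E&\lesssim\|h\|_{(N)}W_E(t)\|u\|_\mZ,\label{h1}\\
\|h_{[t]}*S_t\div_vF\|_E&\lesssim\|h\|_{(N)}W_E(t)G(t)\|F\|_\mY.\label{h2}
\end{align}
By Lemma \ref{S}, $\|S_tu\|_\mZ\lesssim\|u\|_\mZ$. So \eqref{h1} is Young's inequality for $E=\mZ$, and it is
Lemma \ref{conv} with $\gamma=-\beta_0$ for $E=\mY$. For $E=\mX$, Lemma \ref{conv} with
$(\bp,\bp')=(\bp_i,\bar\brho_i)$ and $\gamma=\Lambda$ gives the rate $w_{\Lambda,\sA_i}\le w_{\Lambda,\sA_1}$.
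With $(\bp,\bp')=(\one,\bar\brho_i)$ it gives the rate $\eps^{-1}t^{-\sN/\alpha}$ for $t\ge1$. This proves \eqref{h1}.

For $t\ge1$, \eqref{h2} follows from \eqref{div}, \eqref{h1} and $\|F\|_\mZ\lesssim\|F\|_\mY$. For $t\le1$,
use $\|\div_vF\|_{\bB^{-1}_\bp}\lesssim\|F\|_\bp$ and repeat the proof of \eqref{h1} with input regularity
$\beta_0\wedge(-1)=\beta_0-(1+\beta_0)^+$. Each exponent $\gamma$ increases by $(1+\beta_0)^+$.

({\it Step 2}) Let $y\in K_{s+t}$. By \eqref{K}, $y=\theta_ty'+\sigma_ty''$ with $y'\in K_s$ and $y''\in K_1$.
Since $\p_{\theta_ty'}S_t=S_t\p_{y'}$ and $\p_{\sigma_ty''}k_{[t]}=(\p_{y''}k)_{[t]}$,
$$
\frac1{n!}\p_y^nP_tu=\sum_{l+m=n}\frac1{l!\,m!}(\p_{y''}^lk)_{[t]}*S_t\p_{y'}^mu .
$$
Apply \eqref{h1} to each term, sum over $l$ and $m$, and use Lemma \ref{kernel}. For $u=\div_vF$, apply
\eqref{h2} instead.
\end{proof}

\section{Well-posedness of the nonlinear Fokker--Planck equation}

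In this section we assume \eqref{HA} and solve the mild form of \eqref{FPE},
\begin{align}\label{mild}
f_t=P_t\mu_0-\cH^b_t(f,f),\qquad\cH^b_t(f,g):=\int_0^tP_{t-s}\div_v\big((b_s*f_s)g_s\big)\dif s .
\end{align}
For $T\in(0,\infty]$, let $\mS_\eps$ be the Banach space of Borel functions of $(t,z)$, smooth in $z$, with
$$
\|f\|_{\mS_\eps}=\max_{E\in\{\mX,\mY,\mZ\}}\ \sup_{0<t\le T}\frac{\|f_t\|_{E,t}}{W_E(t)}<\infty .
$$
Note that $\|f\|_{\mS_0}\le\|f\|_{\mS_\eps}$. By \eqref{rev} and \eqref{deriv}, for $T<\infty$ and every $\beta\ge0$,
\begin{align}\label{reg}
[f]_\beta:=\sup_{0<t\le T}\Big(t^{\frac\beta\alpha}\|f_t\|_{\mZ_{\beta_0+\beta}}
+t^{\frac{\Lambda+\beta}\alpha}\|f_t\|_{\mX_\beta}\Big)\le C(\Theta,\beta,T)\|f\|_{\mS_0}.
\end{align}
Every smallness condition will come from the quantity
$$
I_\eps(T)=\|GW_\mX W_\mY\|_{L^{\alpha/\sQ}(0,T)}\le I_0(T).
$$
Here $\alpha/\sQ$ is the exponent conjugate to $q_b$.

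\begin{lemma}\label{bil}
We have $\|\cH^b(f,g)\|_{\mS_\eps}\lesssim\kappa_bI_\eps(T)\|f\|_{\mS_\eps}\|g\|_{\mS_\eps}$.
\end{lemma}
\begin{proof}
Let $f$ and $g$ have norm one, and put $U=W_\mX W_\mY$. By the Leibniz rule and \eqref{Young},
$$
\|(b_s*f_s)g_s\|_{\mY,s}\le\|b_s*f_s\|_{L^\infty,s}\|g_s\|_{\mY,s}
\lesssim\|b_s\|_*\|f_s\|_{\mX,s}\|g_s\|_{\mY,s}\le\|b_s\|_*U(s).
$$
Lemma \ref{lin} therefore gives
$$
\|\cH^b_t(f,g)\|_{E,t}\lesssim\int_0^tW_E(t-s)G(t-s)U(s)\|b_s\|_*\,\dif s .
$$
The functions $W_E$, $G$ and $U/W_E$ are nonincreasing, and $W_E(t/2)\lesssim W_E(t)$. If $s\le t/2$, then
$W_E(t-s)G(t-s)\lesssim W_E(t)G(s)$. If $s\ge t/2$, then $U(s)\lesssim W_E(t)\,(U/W_E)(t-s)$. In both cases
$$
W_E(t-s)G(t-s)U(s)\lesssim W_E(t)\,(GU)\big(s\wedge(t-s)\big).
$$
H\"older's inequality finishes the proof.
\end{proof}

\begin{theorem}\label{PDE}
There is $c_0=c_0(\Theta)>0$ with the following properties.
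\begin{enumerate}[\rm(a)]
\item If $\eps=1\wedge m_0$ and $\kappa_bm_0I_\eps(T)\le c_0$, then \eqref{mild} has a solution with
$\|f\|_{\mS_\eps}\lesssim m_0$.
\item If two pairs of data both satisfy $\kappa_bm_0I_0(T)\le c_0$, and $\kappa_b\le\kappa_{\tilde b}$, then
the solutions from {\rm(a)} satisfy
$\|f-\tilde f\|_{\mS_0}\lesssim\Delta_\mu+I_0(T)\,\tilde m_0^2\,\Delta_b$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\mu_0$ is a probability measure and $\eps\le m_0$, we have $\|\mu_0\|_\mZ\lesssim m_0$. So Lemma
\ref{lin} gives $\|P_\cdot\mu_0\|_{\mS_\eps}\le C_1m_0$. Enlarge $C_1$ so that it also serves in Lemma
\ref{bil}, and let $c_0=1/(8C_1^2)$. Then the right side of \eqref{mild} maps the ball of radius $2C_1m_0$
into itself, with Lipschitz constant $\frac12$. This proves (a). For (b), write
$$
f-\tilde f=P_\cdot(\mu_0-\tilde\mu_0)-\cH^{b-\tilde b}(\tilde f,\tilde f)
-\cH^b(f,f-\tilde f)-\cH^b(f-\tilde f,\tilde f).
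$$
Apply Lemmas \ref{lin} and \ref{bil} with $\eps=0$. The last two terms contribute at most
$\frac12\|f-\tilde f\|_{\mS_0}$.
\end{proof}

It remains to estimate $I_\eps$. For $t\le1$ we have $GW_\mX W_\mY=t^{-(\Lambda-\beta_0\wedge(-1))/\alpha}$.
This lies in $L^{\alpha/\sQ}(0,1)$ exactly when the upper bound in \eqref{HA} holds. For $t\ge1$ and
$\lambda\in[0,1]$,
$$
GW_\mX W_\mY\le\eps^{-\lambda}t^{-(1+(1-\lambda)\sA_1+\lambda\sN)/\alpha}.
$$
Taking $\lambda=0$ and using $1+\sA_1>\sQ-\gamma_b$ and $\gamma_b>0$, we get
\begin{align}\label{I0}
\lim_{T\downarrow0}I_0(T)=0,\qquad I_0(T)\lesssim T^{\gamma_b/\alpha}\quad(T\ge1).
\end{align}
If $\sN>\sQ-1$, choose $\lambda\in[0,1)$ with $(1-\lambda)\sA_1+\lambda\sN>\sQ-1$. Then
\begin{align}\label{Iinf}
I_\eps(\infty)\lesssim\eps^{-\lambda}.
\end{align}

\section{Well-posedness of the mean-field SDE}

\subsection{Linear kinetic SDEs}
In this subsection $H\in\mL^1_T(L^\infty)$ is a given Borel vector field, and we consider
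\begin{align}\label{SDE}
X_t=X_0+\int_0^tV_s\dif s,\qquad V_t=V_0+\int_0^tH_s(X_s,V_s)\dif s+L_t .
\end{align}

\begin{lemma}\label{ODE}
Suppose that $\ell(t)=\|\nabla_vH_t\|_\infty+t\|\nabla_xH_t\|_\infty$ is integrable on $(0,T)$. Then
\eqref{SDE} has exactly one solution for each point $Z_0$ and each c\`adl\`ag path $L$. Moreover, $Z_t$ is a
measurable function of $Z_0$ and $(L_s)_{s\le t}$.
\end{lemma}
\begin{proof}
On bounded Borel paths put $\Psi(V)_t=V_0+L_t+\int_0^tH_s(X_0+\int_0^sV_r\dif r,V_s)\dif s$. Then
$$
|\Psi(V)_t-\Psi(V')_t|\le\int_0^t\ell(s)\sup_{r\le s}|V_r-V_r'|\,\dif s .
$$
So $\Psi$ is a $\frac12$-contraction for the norm $\sup_t\e^{-2\int_0^t\ell}|V_t|$. The Picard iterates have
the stated measurability, and so does their limit.
\end{proof}

\begin{lemma}\label{law}
The laws $\mu_t$ of any weak solution of \eqref{SDE} satisfy
$$
\mu_t=P_t\mu_0-\int_0^tP_{t-s}\div_v(H_s\mu_s)\dif s .
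$$
\end{lemma}
\begin{proof}
Fix $t$ and $\zeta=(\xi,\eta)$. Put $\eta_s=\eta+(t-s)\xi$ and $Y_s=\exp({\rm i}\zeta\cdot\theta_{t-s}Z_s)$.
Since $\dif(\zeta\cdot\theta_{t-s}Z_s)=\eta_s\cdot\dif V_s$, It\^o's formula gives
$$
\tfrac{\dif}{\dif s}\mE Y_s=-|\eta_s|^\alpha\,\mE Y_s+{\rm i}\,\eta_s\cdot\mE[H_s(Z_s)Y_s].
$$
Solve this linear equation on $[0,t]$, using $\int_s^t|\eta_r|^\alpha\dif r=\psi(\sigma_{t-s}\zeta)$. The result
is the Fourier transform of the claimed identity.
\end{proof}

We use Gronwall's lemma in the following form.

\begin{lemma}\label{Gron}
Let $Q(t,s)$ be a finite sum of kernels $c(t)(t-s)^{-\gamma}$, each with $0\le c\in L^q(0,T)$ and
$0\le\gamma<1-\frac1q$. Suppose that $a,a_0\in L^1(0,T)$ are nonnegative and that
$a(t)\le a_0(t)+\int_0^tQ(t,s)a(s)\dif s$. Then $\int_0^Ta\le C\int_0^Ta_0$, where $C$ depends only on $T$,
the exponents and the norms $\|c\|_q$.
\end{lemma}
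\begin{proof}
By H\"older's inequality, $\sup_s\int_s^T\e^{-\lambda(t-s)}Q(t,s)\dif t\le\frac12$ for large $\lambda$.
Multiply the hypothesis by $\e^{-\lambda t}$ and integrate.
\end{proof}

\subsection{Proof of Theorem \ref{Main} under \eqref{HA}}\label{proof}
Call $f$ {\it regular} on $[0,T]$ if $[f]_\beta<\infty$ for all $\beta\ge0$; see \eqref{reg}.

\medskip\noindent({\it Step 1: the drift}) Let $f$ be regular and $H_t=b_t*f_t$. Since $0<-\beta_0<2$,
\begin{align}\label{Lp}
\|f_t\|_{\bp_i}\lesssim\sum_j2^{-j\beta_0}\big(1\wedge(2^jt^{1/\alpha})^{-2}\big)\lesssim t^{\beta_0/\alpha}.
\end{align}
By \eqref{Young},
\begin{align}\label{Hb}
\|H_t\|_{\bB^{\beta,1}_\infty}\lesssim\|b_t\|_*\,[f]_\beta\,t^{-(\Lambda+\beta)/\alpha},\qquad\beta\ge0 .
\end{align}
Take $\beta=1$ and $\beta=1+\alpha$, and use \eqref{Bern}. This gives
$\ell(t)\lesssim\|b_t\|_*t^{-(1+\Lambda)/\alpha}$, which is integrable because $1+\Lambda<\sQ$. So Lemma
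\ref{ODE} applies. By H\"older's inequality, \eqref{Hb} also gives
\begin{align}\label{class}
H\in\mL^q_T(\bC^\beta_\ba)\quad\text{if }0<\beta<\sQ-1-\Lambda\text{ and }
q>\tfrac\alpha{\alpha-1}\text{ is close to }\tfrac\alpha{\alpha-1}.
\end{align}

\medskip\noindent({\it Step 2: existence}) By \eqref{I0} we can choose $C_0$ so that \eqref{small} implies
$\kappa_bm_0I_0(T)\le c_0$. Let $f$ be given by Theorem \ref{PDE}. It is regular by \eqref{reg}. Let $Z$
solve \eqref{SDE} with $H=b*f$, and let $\mu_t$ be the law of $Z_t$. By Lemma \ref{law} and \eqref{div},
\begin{align}\label{TV}
\|\mu_t-f_t\|_\one\lesssim\int_0^t(t-s)^{-1/\alpha}a(s)\dif s,\qquad a(s):=\|H_s(\mu_s-f_s)\|_\one .
\end{align}
The function $a$ is integrable, since $\eps\|f_s\|_\one\lesssim s^{\beta_0/\alpha}$ and $\Lambda-\beta_0<\sQ$.
Multiply \eqref{TV} by $\|H_t\|_\infty$, and apply Lemma \ref{Gron} and \eqref{class}. We get $a=0$, so
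$\mu_t=f_t$. Hence $Z$ is a strong solution of \eqref{MV}, and (i) holds.

Part (iii) follows from Theorem \ref{PDE}(b) and \eqref{reg}. Indeed, we may label the data so that
$\kappa_b\le\kappa_{\tilde b}$, and then $\tilde m_0\le C_0/(\kappa_b\vee\kappa_{\tilde b})$.

\medskip\noindent({\it Step 3: uniqueness}) Let $f$ be the density of a solution, and assume that $f$ is
regular. Let $Z'$ be any weak solution with the same initial law, with density $f'$ and drift
$H'\in\mL^q_T(L^\infty)$, $q>\frac\alpha{\alpha-1}$. Since $1+\Lambda<\sQ$ and $\beta_0>-\sQ$, we can fix $\nu$ with
\begin{align}\label{nu}
(1+\Lambda+\beta_0)^+<\nu<\sQ+\beta_0 .
\end{align}
Put $g=f-f'$ and $F=Hf-H'f'=H'g+(b*g)f$. The function $a(t)=\|F_t\|_\one$ is integrable, since it is at
most $\|H_t\|_\infty+\|H_t'\|_\infty$. By Lemma \ref{law}, $g_t=-\int_0^tP_{t-s}\div_vF_s\dif s$. So
\eqref{div} and Lemmas \ref{conv} and \ref{S} give
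$$
\|g_t\|_\one\lesssim\int_0^t(t-s)^{-\frac1\alpha}a(s)\dif s,\qquad
\|g_t\|_{\bB^{\nu-1,1}_\one}\lesssim\int_0^t(t-s)^{-\frac\nu\alpha}a(s)\dif s .
$$
By \eqref{Bern}, $\bB^{\beta_b}_{\brho_i}\subset\bB^{\beta_b-\sA_i}_{\bar\bp_i}\subset\bB^{1-\nu}_{\bar\bp_i}$.
Hence \eqref{Young} and \eqref{Lp} give
$$
\|(b_t*g_t)f_t\|_\one\le\sum_i\|b_i(t)*g_t\|_{\bar\bp_i}\|f_t\|_{\bp_i}
\lesssim\|b_t\|_*\,t^{\beta_0/\alpha}\|g_t\|_{\bB^{\nu-1,1}_\one}.
$$
Since $t^{\beta_0/\alpha}\le(t-s)^{\beta_0/\alpha}$, we arrive at
$$
a(t)\lesssim\int_0^t\Big(\|H_t'\|_\infty(t-s)^{-\frac1\alpha}
+\|b_t\|_*(t-s)^{-\frac{\nu-\beta_0}\alpha}\Big)a(s)\dif s .
$$
As $\nu-\beta_0<\sQ$, Lemma \ref{Gron} gives $a=0$. Thus $f'=f$, and $Z'$ solves \eqref{SDE} with the drift
$H$. By Lemma \ref{ODE}, $Z'$ is the same function of its initial value and its noise as $Z$. This proves
pathwise uniqueness and uniqueness in law. Part {\bf(A)} and Remark \ref{extra} follow.

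\medskip\noindent({\it Step 4: parts {\bf(B)} and {\rm(iv)}}) Assume \eqref{HB}, and put
$\|b_t\|_{**}=\|b_t\|_*+\sum_i\|b_i(t)\|_{\bB^{s_0,s_1}_{\brho_i;x,\ba}}$. Let $\beta>1-\frac\alpha2$ and
$\gamma=\frac{\alpha+\beta}{1+\alpha}>\frac{s_0}{1+\alpha}$. We have $\cR^x_l\cR_j=0$ unless
$2^l\lesssim2^{(1+\alpha)j}$, and $s_0+s_1=\alpha+\beta_b$. Summing a geometric series gives
\begin{align}\label{bx}
\sum_l2^{l\gamma}\|\cR^x_l\cR_jb_i(t)\|_{\brho_i}\lesssim2^{j(\beta-\beta_b)}\|b_t\|_{**}.
\end{align}
Young's inequality on each block then yields
\begin{align}\label{Hx}
\sum_l2^{l\gamma}\|\cR^x_lH_t\|_\infty\lesssim\|b_t\|_{**}\|f_t\|_{\mX_\beta}
\le\|b_t\|_{**}\,[f]_\beta\,t^{-(\Lambda+\beta)/\alpha}.
\end{align}
By \eqref{HB} there is $\beta\in(1-\frac\alpha2,\sQ-1-\Lambda)$. For this $\beta$ we get
$H\in\mL^q_T(\bC^\gamma_x\cap\bC^\beta_\ba)$ as in \eqref{class}. Together with Steps 2 and 3, this proves {\bf(B)}.

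Next take $\beta=\gamma=1$ in \eqref{Hb} and \eqref{Hx}. We obtain
\begin{align}\label{Lip}
\|\nabla H_t\|_\infty\lesssim\|b_t\|_{**}\,t^{-(1+\Lambda)/\alpha}\in L^1(0,T).
\end{align}
The noise cancels in $Z-\tilde Z$, so the usual Gronwall lemma gives, almost surely,
$$
\sup_{t\le T}|Z_t-\tilde Z_t|\lesssim|Z_0-\tilde Z_0|+\int_0^T\|H_t-\tilde H_t\|_\infty\dif t .
$$
The last integral is symmetric in the two pairs of data, so label them as in Step 2. By \eqref{Hb} it is at
most $C(\kappa_b[f-\tilde f]_0+\Delta_b[\tilde f]_0)$, which is $\lesssim\Delta_\mu+\Delta_b$ by Theorem
\ref{PDE}(b). Only $\kappa_b\wedge\kappa_{\tilde b}$ and $1/(\kappa_b\vee\kappa_{\tilde b})$ enter this last
bound. This proves (iv).

\medskip\noindent({\it Step 5: part {\rm(ii)}}) Let $\eps=1\wedge m_0$. By \eqref{Iinf},
$$
\kappa_bm_0I_\eps(\infty)\lesssim\kappa_bm_0+\kappa_b^\lambda(\kappa_bm_0)^{1-\lambda}.
$$
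So Theorem \ref{PDE}(a) applies with $T=\infty$ once $\kappa_bm_0\le C_0(\Theta,\kappa_b)$, and the
construction above works on every bounded interval. Since $W_\mY=1$ on $[1,\infty)$, \eqref{deriv} gives
$\sup_{t\ge1}\|D_t^nf_t\|_\one<\infty$ for all $n$. In other words, $f_t=h_{[t]}$ for a function $h$ that
depends on $t$ but has each norm $\|h\|_{(N)}$ bounded for $t\ge1$. The decay estimate is now Lemma
\ref{conv} with $u$ the Dirac mass, which lies in $\bB^0_\one$.

\medskip\noindent({\it Step 6: part {\rm(v)}}) By \eqref{I0}, for each $M$ there is $\tau(M)>0$ such that
Steps 1--4 apply on $[0,2\tau(M)]$ to all initial laws with $m_0\le M$ and all shifted kernels $b_{s+\cdot}$.
We claim that there is $M$, independent of $T$, such that every regular solution on $[0,T]$ starting from
$\mu_0$ satisfies $\sup_{t\le T}\|f_t\|_{\mZ_{\beta_0}}\le M$.

If $\bp_0=\one$, then $\bp_1=\one$ and all probability measures obey such a bound. In the other case, let
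$t_0=\tau(m_0)$. The local estimates bound $\|f_t\|_{\mZ_{\beta_0}}$ for $t\le t_0$, and by \eqref{Bern} they
bound $\|f_{t_0}\|_\infty$. On $[t_0,T]$ the drift lies in $L^1(C^2_b)$ by \eqref{Hb}, and
$\div_vH=(\div_vb)*f\ge0$. Fix the increments of $L$ after time $t_0$. By Liouville's formula, the flow
$\Phi:Z_{t_0}\mapsto Z_t$ of \eqref{SDE} is a diffeomorphism with Jacobian at least one. These increments
are independent of $Z_{t_0}$, so for every Borel set $A$,
$$
\mP(Z_t\in A)\le\|f_{t_0}\|_\infty\,\mE|\Phi^{-1}(A)|\le\|f_{t_0}\|_\infty|A| .
$$
Each $\bp_i$ has equal components, so $\|f_t\|_{\bp_i}\le1\vee\|f_{t_0}\|_\infty$. The claim follows.

Let $\tau=\tau(M)$. Given a regular solution on $[0,(n+1)\tau]$ with $n\ge1$, restart it at time $n\tau$. By
Step 3 the two solutions agree on the overlap, so they form a regular solution on $[0,(n+2)\tau]$. Hence the
solution is global, and Steps 1 and 3 and \eqref{Hx} apply on every $[0,T]$. For two pairs of data, apply
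Theorem \ref{PDE}(b) successively on the intervals $[n\tau,(n+2)\tau]$. This gives
$[f-\tilde f]_\beta\lesssim\Delta_\mu+\Delta_b$, hence (iii), and (iv) follows as in Step 4. \qed

\appendix

\section{The remaining indices in part (B)}\label{AppA}

Here we assume that \eqref{HB} holds and \eqref{HA} fails. Then $1+\Lambda<\sQ$ and $-\sQ<\beta_0<-1$.
Only the construction of $f$ and the proof of (iv) have to be changed.

\subsection{Existence}
We use the positivity of $\mu_0$. Let $\varpi(z)=(1+|z|^2)^{-d-1}$, which belongs to $\cW$, and put
$$
\|u\|_{\mY'}=\sup_{0<\tau\le1}\tau^{-\beta_0/\alpha}\big\|\varpi_{[\tau]}*|u|\big\|_\mY .
$$
In \eqref{block} we have $|\varphi|\lesssim\varpi$. Together with Lemma \ref{conv}, this gives
$$
\|u\|_\mZ+\eps\|u\|_\one\lesssim\|u\|_{\mY'},\qquad
\big\||u|\big\|_\mZ\lesssim\|u\|_{\mY'}\lesssim\big\||u|\big\|_\mZ .
$$
In particular, $\|\mu_0\|_{\mY'}\lesssim m_0$ for $\eps=1\wedge m_0$. Clearly
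$\|Hu\|_{\mY'}\le\|H\|_\infty\|u\|_{\mY'}$ and $\|h*u\|_{\mY'}\le\|h\|_\one\|u\|_{\mY'}$. Since
$|S_tu|\le S_t|u|$, Lemma \ref{S} gives $\|S_tu\|_{\mY'}\lesssim\|u\|_{\mY'}$.

Put $W_{\mY'}=1$. Then \eqref{h1} holds for $E\in\{\mX,\mY',\mZ\}$ with $\|u\|_{\mY'}$ on the right. By
\eqref{div}, so does \eqref{h2}, with $\|F\|_{\mY'}$ on the right and $G(t)=t^{-1/\alpha}$. With these
replacements, the proofs of Lemma \ref{lin}, Lemma \ref{bil} and Theorem \ref{PDE}(a) are unchanged. The
integrand of $I_\eps$ is now $t^{-(1+\Lambda)/\alpha}$ for $t\le1$, and it is the same as before for $t\ge1$.
So \eqref{I0} and \eqref{Iinf} hold. In Step 2, $\|f_s\|_\one$ is now bounded, so $a$ is again integrable.
Section \ref{proof} therefore gives all the assertions other than stability.

\subsection{Strong stability}
\begin{lemma}\label{max}
Let $J$ be smooth on $\mR^{2d}$ and $r\in(0,1]$. There is a function $M\ge0$ such that
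$|J(z)-J(z')|\le|z-z'|(M(z)+M(z'))$ for all $z,z'$, and
$$
\|M\|_\bp\lesssim\|J\|_\bp+(1+|\log r|)\|\nabla J\|_\bp+r\|\nabla^2J\|_\bp .
$$
\end{lemma}
\begin{proof}
Let $M_0(z)$ be the supremum of the averages of $|\nabla J|$ over the Euclidean balls $B(z,\rho)$, $\rho\le1$.
The average of $|J-J(z)|$ over such a ball is at most $\rho M_0(z)$. If $\rho=|z-z'|\le1$, averaging over
$B(z,\rho)\cap B(z',\rho)$ gives $|J(z)-J(z')|\le C\rho(M_0(z)+M_0(z'))$. So $M=|J|+CM_0$ has the first
property. Moreover,
$$
M_0(z)\le|\nabla J(z)|+C\int_{|y|\le1}|\nabla J(z+y)-\nabla J(z)|\,|y|^{-2d}\dif y .
$$
Take the norm and split the integral at $|y|=r$.
\end{proof}

Let $Z,\tilde Z$ be solutions with regular densities, driven by the same noise. Write $\|\cdot\|_\Omega$ for the
norm of $L^2(\Omega)$, and put
$$
a(t)=\|H_t(Z_t)-\tilde H_t(\tilde Z_t)\|_\Omega,\qquad
u(t)=\Big\|\sup_{s\le t}|Z_s-\tilde Z_s|\Big\|_\Omega\lesssim u(0)+\int_0^ta .
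$$
The function $a$ is integrable, and we may assume $u(0)<\infty$. Take $\nu'<\nu$, both satisfying
\eqref{nu}. Since $\beta_0<-1$, we have $1+\nu<\sQ$.

Fix $t$ and $i$. For $0\le s<t$ put $\tau=t-s$, $J^0_\tau=b_i(t)*k_{[\tau]}$ and
$J^1_\tau=(\nabla_v+\tau\nabla_x)J^0_\tau$. Convolving the identity of Lemma \ref{law} with $b_i(t)$ gives
\begin{align}\label{rep}
(b_i(t)*f_t)(z)=\mE\,(J^0_t*k_{[t]})(z-\theta_tZ_0)
-\int_0^t\mE\big[(J^1_\tau*k_{[\tau]})(z-\theta_\tau Z_s)H_s(Z_s)\big]\dif s .
\end{align}
The same formula holds for $b_i(t)*\tilde f_t$, with $\tilde Z$ and $\tilde H$.

By \eqref{Bern} and by \eqref{bx} with $\beta=1$, the norms of $b_i(t)$ and $\nabla b_i(t)$ in
$\bB^{\beta_b-1}_{\brho_i}\subset\bB^{-\nu'}_{\bar\bp_i}$ are $\lesssim\|b_t\|_{**}$. So for $n=0,1$, Lemma
\ref{conv} gives
$$
\|J^n_\tau\|_{\bar\bp_i}\lesssim\|b_t\|_{**}\tau^{-\frac{\nu'}\alpha},\qquad
\|\nabla J^n_\tau\|_{\bar\bp_i}+\tau^{1+\frac1\alpha}\|\nabla^2J^n_\tau\|_{\bar\bp_i}
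\lesssim\|b_t\|_{**}\tau^{-\frac{n+\nu'}\alpha}.
$$
Let $M^n_\tau$ be given by Lemma \ref{max} for $J^n_\tau$, with $r=(1\wedge\tau)^{1+1/\alpha}$. Then
$\|M^n_\tau\|_{\bar\bp_i}\lesssim\|b_t\|_{**}\tau^{-(n+\nu)/\alpha}$. As $k\ge0$, the pointwise inequality of
that lemma also holds for the pair $J^n_\tau*k_{[\tau]}$, $M^n_\tau*k_{[\tau]}$.

For a function $M\ge0$ and a random variable $Y\ge0$, put $A(z)=\mE[(M*k_{[\tau]})(z-\theta_\tau Z_s)Y]$. By the
Cauchy--Schwarz inequality,
$$
A(z)^2\le(M*S_\tau f_s)(z)\ \mE\big[(M*k_{[\tau]})(z-\theta_\tau Z_s)Y^2\big].
$$
By Lemma \ref{S} and \eqref{Lp}, $\|S_\tau f_s\|_{\bp_i}\lesssim(s\vee\tau)^{\beta_0/\alpha}\lesssim t^{\beta_0/\alpha}$.
Integrate against $\tilde f_t$ and apply H\"older's inequality to both factors. This gives
\begin{align}\label{Schur}
\|A(\tilde Z_t)\|_\Omega\lesssim t^{\beta_0/\alpha}\|M\|_{\bar\bp_i}\|Y\|_\Omega .
\end{align}
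The same holds with $\tilde Z_s$ in place of $Z_s$.

Now subtract the two versions of \eqref{rep}. For the difference of the drifts, use \eqref{Schur} with
$M=|J^1_\tau|$ and $Y=|H_s(Z_s)-\tilde H_s(\tilde Z_s)|$. For the differences of the kernels, use it with
$M=M^n_\tau$ and $Y=|Z_s-\tilde Z_s|$. We find that $\|(b_t*(f_t-\tilde f_t))(\tilde Z_t)\|_\Omega$ is at most a
constant times
$$
\|b_t\|_{**}\,t^{\frac{\beta_0}\alpha}\Big(t^{-\frac\nu\alpha}u(0)+\int_0^t(t-s)^{-\frac\nu\alpha}a(s)\dif s
+u(t)\int_0^t(t-s)^{-\frac{1+\nu}\alpha}\|H_s\|_\infty\dif s\Big).
$$
By \eqref{Hb} and H\"older's inequality, the last integral is
$\lesssim t^{(\sQ-1-\nu-\Lambda)/\alpha}\lesssim t^{-\nu/\alpha}$. The other contributions to $a(t)$ are
$\|\nabla H_t\|_\infty u(t)$ and $\|(b_t-\tilde b_t)*\tilde f_t\|_\infty$. Bound them by \eqref{Lip} and \eqref{Hb}.
Since $1+\Lambda<\nu-\beta_0$, we obtain
$$
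a(t)\lesssim\|b_t-\tilde b_t\|_*t^{-\frac\Lambda\alpha}
+\|b_t\|_{**}\Big(t^{-\frac{\nu-\beta_0}\alpha}u(0)+\int_0^t(t-s)^{-\frac{\nu-\beta_0}\alpha}a(s)\dif s\Big).
$$
Lemma \ref{Gron} yields $u(T)\lesssim u(0)+\Delta_b$. This proves (iv), also in the setting of (v).

The constant obtained depends on a bound for $\tilde m_0$. Under \eqref{small} we may assume
$\tilde m_0\le m_0+1$. Indeed, otherwise $\Delta_\mu\ge1$, and (iv) is immediate from
$\int_0^T(\|H_t\|_\infty+\|\tilde H_t\|_\infty)\dif t\le C(\Theta,T)$. The proof of Theorem \ref{Main} is
complete. \qed

\section{Dependence of the constants}\label{AppB}

In both examples $\alpha=2$, $q_b=\infty$, $\beta_b=0$, $\beta_0=-\frac12$ and $\sA_0=\sA_1=0$. Thus
$\Lambda=\frac12$, and both \eqref{HA} and \eqref{HB} hold.

\medskip\noindent{\bf Example 1.} This is the classical virial argument for the Keller--Segel equation. Let $d=3$
and $b(x,v)=-Mv/|v|^3$, split at $|v|=1$. Take $\brho_0=(\infty,1)$, $\brho_1=(\infty,2)$ and $\bp_0=(1,\infty)$.
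Then $\sN=\frac32>\sQ-1$ and $\kappa_b\le CM$. Let $X_0$ and $V_0/r$ be independent standard Gaussians, with
$r\ge1$. Then $m_0\le Cr^{-3/2}$.

For a solution put $m(t)=\mE|V_t|^2$, and let $V'$ be an independent copy of $V$. It\^o's formula,
symmetrization (after a radial mollification of $b$) and Jensen's inequality give
$$
m'(t)\le6-M\,\mE|V_t-V_t'|^{-1}\le6-M(2m(t))^{-1/2},\qquad m(0)=3r^2 .
$$
If $M\ge30r$, then $m'\le-M/(5r)$, so no solution exists beyond time $15r^3/M$.

With $M=30r\to\infty$ we have $\kappa_bm_0\to0$ but no global solution. So $C_0$ in (ii) must depend on
$\kappa_b$. With $r=1$, $\gamma_b>2$ and $T=30/M$, the inequality \eqref{small} holds for large $M$, but there is no
solution on $[0,T]$. So the restriction $T\ge1$ is needed.

\medskip\noindent{\bf Example 2.} Let $d=1$, $\bp_0=\one$, $\brho_0=\brho_1=(\infty,\infty)$ and
$b=\tilde b=c\sin(nx)$, where $c>0$ is small and $n=8^j$, $j\ge1$. Then $\kappa_b$ does not depend on $n$. Let
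$\varsigma$ be a fair sign and $Z_0=-\tilde Z_0=(\varsigma/n,0)$. Then $\mu_0=\tilde\mu_0$, and the bracket in (iv)
equals $4n^{-2}$.

Up to time $t_n=n^{-2/3}$, the drift changes $nX_t$ by $O(n^{-1/3})$. Hence
$$
H_t(x)=c\cos(1)\,\e^{-n^2t^3/3}\sin(nx)+O(n^{-1/3}),\qquad t\le t_n,
$$
and
$$
\mE\big[\varsigma(V_{t_n}-\tilde V_{t_n})\big]=c\sin(2)\,n^{-2/3}\int_0^1\e^{-2s^3/3}\dif s+O(n^{-1}).
$$
The left side of (iv) is therefore at least a constant times $n^{-4/3}$. So the constant in (iv) cannot depend on
$\Theta$, $T$ and $\kappa_b$ alone.

\end{document}
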